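\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\hy}{\hat{y}}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
 \newtheorem{egs}[thm]{Examples}

\title{Theta functions are atomic exactly in finite mutation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mandel showed that the theta functions of a cluster algebra are its atomic elements for the scattering atlas, and left open whether they stay atomic for the smaller atlas of clusters. We answer this for all connected skew-symmetrizable exchange matrices with principal coefficients: the theta functions are all atomic if and only if the matrix is mutation-finite. We also show that the atomic elements form a basis, as Fock and Goncharov predicted, if and only if the cluster complex is dense.
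\end{abstract}

\maketitle

\section*{}
Let $B=(b_{ij})$ be a connected skew-symmetrizable $n\times n$ integer matrix, and let $\UU$ be its upper cluster algebra over $\ZZ$ with invertible principal coefficients. An element is {\bf universally positive} if it is nonzero and none of its cluster expansions has a negative coefficient. It is {\bf atomic} if, in addition, it is not a sum of two universally positive elements. Gross, Hacking, Keel and Kontsevich \cite{GHKK} used a scattering diagram $\DD$ in $\RR^n$ to construct the {\bf theta functions} $\vartheta_m$, a topological basis of a complete ring $A\supset\UU$. Both definitions extend to $A$, with Laurent series in place of Laurent polynomials.

Fock and Goncharov \cite[Conjecture 4.1]{FG} expected the atomic elements to form a basis. In rank $2$ this holds only in finite and affine type \cite{SZ,LLZ2}. Mandel \cite{Man} repaired the statement by using more charts. Every generic point of $\RR^n$ gives a chart on $A$, and the theta functions are exactly the atomic elements for the resulting {\bf scattering atlas}. The clusters account only for the points of the {\bf cluster complex}, the union of the $g$-vector cones. Mandel left open whether theta functions are atomic in the original sense. They are in rank $2$, where they are the greedy elements \cite{LLZ1,CGM}. They are also atomic when the cluster complex is dense, since the two atlases then define the same positive elements \cite{Man,MQ}, and Yurikusa \cite{Yur} has recently completed the list of these cases. We settle all the others.

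\begin{thm}\label{1}
The theta functions are all atomic if and only if $B$ is mutation-finite. If $B$ is mutation-infinite, there are $m\neq p$ such that $\vartheta_m-\vartheta_p$ is universally positive.
\end{thm}

\begin{thm}\label{2}
The following are equivalent.
\begin{enumerate}
\item[(a)] The cluster complex is dense in $\RR^n$.
\item[(b)] The atomic elements of $A$ are exactly the theta functions.
\item[(c)] The atomic elements of $\UU$ form a $\ZZ$-basis of $\UU$.
\item[(d)] The atomic elements of $\UU$ are linearly independent.
\end{enumerate}
\end{thm}

That (a) implies (b) and (c) is known, see \cite{Man} and \cite[Corollary 9.1]{Yur}. What is new is the converse, which extends the theorem of Lee, Li and Zelevinsky \cite{LLZ2} to every rank.

For mutation-finite $B$ we rely on the following classification \cite[Theorem 1.1, Propositions 2.5 and 7.4]{Yur}. Either the cluster complex is dense, or $n=2$ and $|b_{12}b_{21}|\geq 5$, or $B$ is {\bf half-dense}. The last term means that $B$ has type $X_7$ or comes from a closed surface or orbifold with exactly one puncture. The closure of the cluster complex is then a half-space. The mutation-infinite case does not use this classification.

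\begin{egs}
The acyclic quiver $1\rightrightarrows 2\to 3$ is mutation-infinite, and its theta functions are Laurent polynomials. The decomposition $\vartheta_m=\vartheta_p+(\vartheta_m-\vartheta_p)$ therefore takes place in $\UU$, and it survives when the coefficients are set equal to $1$. So the indecomposability of greedy elements already fails to generalize to theta functions in rank $3$.

In the other direction, the coefficients matter. For the coefficient-free Markov quiver, put $K=(x_1^2+x_2^2+x_3^2)/x_1x_2x_3$ and $L=Kx_3$. The element $K$ has the same expression in every cluster, and $KL$, $L^3-3L$ and $KL(L^2-2)$ are theta functions by \cite{MQ}. The last of these equals $K(L^3-3L)+KL$, so it is not atomic. By Theorem \ref{1}, its lift to principal coefficients is atomic.
\end{egs}

We now fix conventions. Choose positive integers $d_i$ with $d_ib_{ij}=-d_jb_{ji}$, and put $\langle a,v\rangle=\sum d_ia_iv_i$, so that $\langle a,Ba'\rangle=-\langle a',Ba\rangle$. Let $M=\ZZ^n\oplus\ZZ^n$. For $q=(v,a)\in M$ write $z^q=x^vy^a$ and $\bar q=v$. For $a\in\ZZ^n$ write $\hat a=(Ba,a)$ and $\hy^a=z^{\hat a}$. A point is {\bf generic} if it avoids the countably many hyperplanes relevant to the argument at hand. Each generic $Q\in\RR^n$ gives an isomorphism $\iota_Q\colon A\to\ZZ[x^{\pm1}][[y]][y^{-1}]$, and we write $\iota_\pm$ when $Q$ is in the positive or negative orthant. The coefficient of $z^q$ in $\iota_Qf$ is denoted $f[Q;q]$. Inequalities between series are coefficientwise. We use the following facts from \cite{GHKK}.

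\begin{enumerate}
\item[(F1)] (Theorems 1.12 and 1.13.) A wall of $\DD$ has a {\bf degree} $a\in\NN^n\setminus 0$, a closed polyhedral cone of codimension one in $a^\perp$ as its support, and a function $f=(1+\hy^a)^k$ with $k\in\ZZ_{>0}$. There are finitely many walls of each degree. Apart from the {\bf initial} walls $(e_i^\perp,1+\hy_i)$, no wall of degree $a$ contains $Ba$. Crossing a wall changes $\iota_Q$ by $z^q\mapsto z^qf^{\lambda(\bar q)}$, where $\lambda$ is the primitive integral functional that vanishes on the wall and is positive on the side being left.

\item[(F2)] (\S3.) The series $\iota_Q\vartheta_m$ is the sum of the final monomials of the {\bf broken lines} with initial exponent $m$ and endpoint $Q$. These are piecewise linear paths coming from infinity, whose pieces carry monomials $cz^q$ and have velocity $-\bar q$. The first monomial is $z^m$, and at a wall the monomial is replaced by one term of its image under wall-crossing. All the coefficients $c$ are positive.

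\item[(F3)] (Proof of Proposition 6.4.) If $f=\sum c_m\vartheta_m$, then $c_q=f[Q;q]$ for all generic $Q$ close enough to $\bar q$.

\item[(F4)] (\S\S3--4, Proposition 7.1, Theorem 7.5.) No wall meets the interior of a chamber of the cluster complex, and $\iota_Q$ is the corresponding cluster expansion there, up to a monomial change of variables. If the chamber contains $\bar m$, then $\iota_Q\vartheta_m=z^m$. Mutating the initial seed only relabels the theta functions. The $m$ for which $\iota_+\vartheta_m$ is a Laurent polynomial form a saturated monoid, and for these $\vartheta_m\in\UU$.
\end{enumerate}

The observation of \cite{Man} is that, by (F3), an element which is non-negative in the whole scattering atlas has non-negative theta coefficients. This applies in particular to products of theta functions. Our first lemma is a local converse. By a {\bf tail} we mean a path which obeys the rules in (F2) but starts at a finite point, with an arbitrary exponent.

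\begin{lem}\label{max}
Let $U\subset\RR^n$ be an open cone, not necessarily convex, whose boundary lies in finitely many hyperplanes. Let $f=\sum c_m\vartheta_m$ with $c_m\geq0$ whenever $\bar m\in\overline U$. Fix a generic $Q\in U$ and $q'\in M$. Suppose that whenever a tail starts at $v\in\partial U$ with exponent $q$, then stays in $U$, and ends at $Q$ with exponent $q'$, we have $f[v-\epsilon\bar q;q]\geq0$ for small $\epsilon>0$. Then $f[Q;q']\geq0$.
\end{lem}

\begin{proof}
The number $f[Q;q']$ is a finite sum over broken lines, weighted by the $c_m$. A broken line contained in $U$ has $\bar m\in\overline U$, so it contributes non-negatively. Cut each of the others just after it last meets $\partial U$. Those with a given tail together contribute a positive multiple of $f[v-\epsilon\bar q;q]$.
\end{proof}

We also need to freeze indices. Let $J$ be a proper subset of $\{1,\dots,n\}$, let $\pi\colon\RR^n\to\RR^J$ be the projection, and put $u=\sum_{j\notin J}e_j$. Setting $y_j=0$ for $j\notin J$ shows that the walls with degree supported on $J$ form the scattering diagram $\DD'$ of the seed with the other indices frozen (cf. \cite{Mul}). It is pulled back from $\RR^J$, where we will often draw it. Its charts are $\iota'_v=\lim_{t\to+\infty}\iota_{v+tu}$, and they depend only on $\pi(v)$. We write $\vartheta'_m\in A$ and $f'[v;q]$ for its theta functions and coefficients. The facts above and Lemma \ref{max} hold for $\DD'$ as well.

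The next lemma bounds the remaining walls in terms of $\DD'$. For related results on unfreezing, proved by other methods, see \cite{MQ,CMMM}. Let $\hy^a$ act on series by the derivation $z^q\mapsto\langle a,\bar q\rangle z^q\hy^a$. Crossing a wall of degree $a$ towards the side $\langle a,\cdot\rangle>0$ is the exponential of a positive multiple of $\sum_{k\geq1}(-1)^k\hy^{ka}/k^2$. For generic $v$, the path-ordered product along the line $v+\RR u$ is thus $\exp H_v$ for a series $H_v$ in $\hy$ over $\QQ$. Near both ends of the line only $\DD'$ matters. By consistency, changing $v$ conjugates $\exp H_v$ by a path-ordered product of $\DD'$, and this acts on $H_v$ as on any series. So
\[
H_v=\iota'_v\Big(\sum_a h_a\vartheta'_{\hat a}\Big)
\]
with $h_a\in\QQ$ independent of $v$. Put $\Theta_a=\prod_{j\notin J}(\vartheta'_{\hat e_j})^{a_j}$.

\begin{lem}\label{walls}
If $h_a\neq0$, then $\vartheta'_{\hat a}$ occurs in $\Theta_a$. If $v$ is generic and $v+\RR u$ meets a wall of degree $a$, then $\hy^a$ occurs in $\iota'_v\Theta_a$.
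\end{lem}

\begin{proof}
Let $S_v$ be the set of $a\in\NN^n$, not supported on $J$, for which $\hy^a$ occurs in $\iota'_v\Theta_a$. It contains the $e_j$ with $j\notin J$, and by positivity it is closed under addition. We prove both claims by induction on $\sum a_i$.

Suppose that $a\notin S_v$. By induction, $a$ is not a sum of smaller degrees of walls met by the line. The Baker--Campbell--Hausdorff formula then shows that only walls of degree $a$ contribute to the coefficient of $\hy^a$ in $H_v$, and they contribute with the same sign. Hence
\begin{equation}\label{bch}
\text{for $a\notin S_v$, the line meets a wall of degree $a$ if and only if $\hy^a$ occurs in $H_v$.}
\end{equation}

Let $h_a\neq 0$, and take $v$ close to $Ba$. By (F3), $\hy^a$ occurs in $H_v$. The line meets $a^\perp$ close to $Ba$, where (F1) allows no wall of degree $a$ unless $a=e_j$. So $a\in S_v$ by \eqref{bch}, and (F3) gives the first claim. For arbitrary $v$, the first claim and positivity show that $\hy^a$ can occur in $H_v$ only if $a\in S_v$. Now \eqref{bch} gives the second claim.
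\end{proof}

Until further notice, assume that some matrix in the mutation class of $B$ has $|b_{ij}b_{ji}|\geq5$ for some $i,j$. This holds if $B$ is mutation-infinite. After mutating and relabeling we have $b_{12}=-c$ and $b_{21}=b$, with $b,c>0$ and $bc\geq5$. Take $J=\{1,2\}$, and regard $\NN^2$ as a subset of $\NN^n$. Put
\[
\rho_t=\RR_{>0}(c,-bt)\subset\RR^2,\qquad \ell_t=\langle(t,1),\cdot\,\rangle .
\]
Then $\ell_t$ has the sign of $t-s$ on $\rho_s$, and $\ell_t(Ba)=d_2b(a_1-ta_2)$ for $a\in\NN^2$. The walls of $\DD'$ are the two axes and certain rays $\rho_{a_1/a_2}$ of degree $a$. Let $t_-<c/2<t_+$ be the roots of $bt^2-bct+c$, which are irrational. Gr\"afnitz and Luo \cite[Theorem 1]{GL} proved the following, up to the change of lattice explained in their \S1.2.
\begin{enumerate}
\item[(F5)] Every $a\in\NN^2$ with $t_-<a_1/a_2<t_+$ is the degree of a wall of $\DD'$.
\end{enumerate}
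Every $\vartheta'_r$ is a Laurent polynomial in the first and third quadrants, and a product of two of them is a finite sum of others. A broken line in $\RR^2$ turns about the origin in a constant direction, because bending changes only the radial part of its velocity.

Suppose that the $\bar r_j$ with $j\geq3$ are large compared with $\pi(\bar r)$. Then
\begin{equation}\label{star}
\vartheta_r=\vartheta'_r,\ \text{and this is an atomic element of $\UU$.}
\end{equation}
Indeed, $\pm e_1$ and $\pm e_2$ are $g$-vectors in rank $2$. So, up to a monomial in $y$, the function $\vartheta_r$ is a summand of a product of cluster variables obtained by mutating only at $1$ and $2$. Hence $z^{-r}\iota_+\vartheta_r$ is a polynomial in $\hy_1,\hy_2$, which gives $\vartheta_r=\vartheta'_r\in\UU$. A decomposition of $\vartheta_r$ would specialize, at $y_i=1$ and $x_3=\dots=x_n=1$, to a decomposition of a greedy element \cite{CGM}. These are atomic \cite{LLZ1}.

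Let $S$ be the set of $v\in\RR^n$ with $v_j>0$ for all $j\geq3$ and $\pi(v)\in\rho_t$ for some $t\in(t_-,c/2)$.

\begin{lem}\label{seed}
The initial seed can be chosen so that for each $j\geq3$ we have $\pi(Be_j)\in\rho_{\tau_j}$ with $\tau_j>c/2$, and so that $\iota_v=\iota'_v$ for all generic $v\in S$.
\end{lem}

\begin{proof}
Mutate alternately at $2$ and $1$. For $j\geq3$, the pair $(w_0,w_1)=(-b_{j1},b_{j2})$ becomes $(w_{2k},w_{2k+1})$ after $2k$ steps, where $w_{i-1}+w_{i+1}$ equals $b\max(w_i,0)$ for odd $i$ and $c\max(w_i,0)$ for even $i$. If a nonzero solution has a non-positive term, then $w_i\leq0<w_{i+1}$ for some $i$, and all later terms are positive because $bc\geq4$. So every nonzero solution is eventually positive and obeys the linear recursion. The contracting direction of that recursion is irrational, so $w_i\to\infty$ and $w_{2k+1}/w_{2k}\to t_+$.

Among all seeds and labelings with $bc\geq5$, take one with as many indices adjacent to $\{1,2\}$ as possible. Suppose that some index $k\geq3$ is not adjacent. Since $B$ is connected, we may take $k$ to be a neighbor of an adjacent index $j\geq3$. Mutate at $2$ and $1$ until all nonzero pairs $(-b_{l1},b_{l2})$ are large and positive, and then mutate at $j$. This negates the pair of $j$. It weakly increases the other pairs, and makes the pair of $k$ nonzero. It also replaces $b_{12}$ by the large number $b_{1j}b_{j2}-c$. This contradicts our choice, so every index is adjacent. Now $\pi(Be_j)$ lies on $\rho_{\tau_j}$ with $\tau_j=-b_{j2}/b_{j1}$ once the pair of $j$ is positive. By mutating further we can thus put every $\tau_j$ as close to $t_+$ as we like.

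We claim that every exponent $\hat e_j+\hat a$ of $\vartheta'_{\hat e_j}$ in the third quadrant then satisfies $a_1\geq\frac c2a_2$. Write $\tau=\tau_j$ and $\pi(Be_j)=-\pi(B\alpha)$, where $\alpha\in\QQ^2_{>0}$ and $\alpha_1=\tau\alpha_2$. A piece of a broken line with exponent $\hat e_j+\hat a$ has velocity $(c\beta_2,-b\beta_1)$, where $\beta=a-\alpha$. As $\beta_1$ and $\beta_2$ never decrease, the line visits the third quadrant only once. If it arrives there clockwise, all its bends have $a_1\geq\tau a_2$, and the claim holds. Suppose that it arrives counterclockwise. When it reaches the positive vertical axis we have $\beta_2=-\eta<0$ and $\beta_1\leq-\tau\eta$. After crossing this axis, $\beta_1\leq(c-\tau)\eta$. To reach the negative horizontal axis it needs $\beta_1>0$, and after crossing that axis,
\[
\beta_2\leq b\beta_1-\eta\leq\Big(b-\frac1{c-\tau}\Big)\beta_1 .
\]
Both $b-1/(c-\tau)$ and $1/\tau$ tend to $1/t_+<2/c$ as $\tau\to t_+$. Since $a=\alpha+\beta$, the claim follows.

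Let $v\in S$ be generic, with $\pi(v)\in\rho_t$. Going counterclockwise from the third quadrant to $\rho_t$ we cross only walls with $a_1\geq ta_2$. So the exponents $\hat e_j+\hat a$ of $\iota'_v\vartheta'_{\hat e_j}$ satisfy $a_1\geq ta_2$, that is, $\langle a,v\rangle\geq0$. By Lemma \ref{walls}, the degree of every wall met by $v+\RR u$ pairs positively with $v$. Hence $v+\RR_{\geq0}u$ meets no wall, and $\iota_v=\iota'_v$.
\end{proof}

Fix such a seed. For $a=(t,1)$ with $t<c/2$ and for $j\geq3$ we have
\begin{equation}\label{exit}
d_j(Ba)_j=-\ell_t(Be_j)>0 .
\end{equation}
For irrational $s$, we write $\iota'_s$ and $f'[s;q]$ for the chart and coefficients at a point of $\rho_s$. The next proposition reduces positivity in all clusters to finitely many inequalities.

\begin{prop}\label{crit}
There are $t_0\in(t_-,c/2)$ and a lattice point $p_0\in\rho_{t_0}$ with the following property. For every $\epsilon>0$ there are an integer $C>0$ and a finite set $E$ of pairs $(s,\nu)\in\RR\times\ZZ^n$ such that:
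\begin{enumerate}
\item[(i)] Each $s$ is irrational with $|s-t_0|<\epsilon$. Each $\nu$ has $p_0+\pi(B\nu)\neq0$ and $|\nu_j|\leq1$ for $j\geq3$.
\item[(ii)] Let $p\in M$ have $\pi(\bar p)=p_0$ and $\bar p_j\gg0$ for $j\geq3$. Let $F$ be a sum of theta functions with $F'[s;p+\hat\nu]\geq C$ for all $(s,\nu)\in E$. Then $F-\vartheta_p$ has non-negative coefficients in every cluster.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\vartheta_p=\vartheta'_p$ by \eqref{star}. Changing $p$ while keeping $p_0$ fixed multiplies $\vartheta'_p$ by a frozen monomial, so it will not affect $E$ or $C$.

\emph{Step 1: an auxiliary element.} Put $h_0=\sum_{j\geq3}(\vartheta'_{\hat e_j}+\vartheta'_{-\hat e_j})\vartheta'_p$. We first choose $p_0$ so that no $\vartheta'_r$ occurring in $h_0$ has $\pi(\bar r)\in\rho_{t_0}$. Only finitely many $a\in\NN^2$ satisfy $\pi(Ba)=\pm\pi(Be_j)$ for some $j\geq3$. Let $C_1$ bound their entries. Take $p_0$ primitive, long, and far from every wall of $\DD'$ whose degree has entries at most $C_1$.

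Suppose that $r=p\pm\hat e_j+\hat a$, with $a\in\NN^2$ and $\pi(\bar r)=kp_0$ for an integer $k\geq1$. Comparing first coordinates gives $(k-1)\bar p_1\leq|b_{1j}|$. So $k=1$, and the entries of $a$ are at most $C_1$. By (F3), the coefficient of $\vartheta'_r$ in $\vartheta'_{\pm\hat e_j}\vartheta'_p$ is the coefficient of $z^r$ at a point $v$ near $p_0$. If $0\neq a'\leq a$, then no wall of degree at most $a'$ separates $v$ from $p_0+\pi(Ba')$, so $z^{p+\hat a'}$ does not occur in $\iota'_v\vartheta'_p$, again by (F3). Thus $z^r$ could only come from $z^p$ times a term $z^q$ of $\iota'_v\vartheta'_{\pm\hat e_j}$ with $\pi(\bar q)=0$. There is no such term, since bending never brings a broken line to rest.

Let $Z$ be the finite set of $q=p+\hat a$ with $a\in\NN^2$ and $\pi(\bar q)=\pm\pi(Be_j)$ for some $j\geq3$. For generic $v$, write $\iota'_v\vartheta'_p=\phi_Z+\phi$, where $\phi_Z$ collects the terms with exponent in $Z$. The coefficients of $\phi_Z$ depend on finitely many walls, so they have a bound $C_0\in\NN$ independent of $v$. Delete from $h_0$ the $\vartheta'_r$ with $\pi(\bar r)=0$, which equal $z^r$ in every chart of $\DD'$, and add $C_0\sum_{q\in Z}\vartheta'_q$. The result $h$ is a finite sum of $\vartheta'_r$ with $\pi(\bar r)\notin\rho_{t_0}\cup\{0\}$. Since $\iota'_v\vartheta'_{\pm\hat e_j}\geq\hy_j^{\pm1}$, we have
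\begin{equation}\label{h}
\iota'_vh\geq\phi_Z+(\hy_j+\hy_j^{-1})\phi\qquad\text{for all generic $v$ and all $j\geq3$.}
\end{equation}

\emph{Step 2: the set $E$.} Say that $q$ {\bf leads from $s$ to $s'$} if some tail for $\DD'$ leaves $\rho_s$ with exponent $q$ and reaches $\rho_{s'}$ through the sector between these rays. If $g$ is a finite sum of $\vartheta'_r$, then only finitely many exponents of $\iota'_sg$ lead from $s$ to $s'$. To see this, suppose that $s<s'$. Along the tail, $\ell_{s'}$ falls from a positive value to zero, so it is positive on some exponent of the tail. Bends in the sector decrease the value of $\ell_{s'}$ on the exponent, so $\ell_{s'}(\bar q)>0$. On the other hand, crossing walls from the first quadrant to $\rho_s$ shows that $q=q_0+\hat a$, with $q_0$ in a finite set and $a_1\leq sa_2$. As $\ell_{s'}(Ba)=d_2b(a_1-s'a_2)$, this bounds $a$. If $s>s'$, argue in the same way from the third quadrant.

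Choose irrational numbers $s_{-3}<s_{-2}<s_{-1}<t_0<s_1<s_2<s_3$ in $(t_-,c/2)$, within $\epsilon$ of $t_0$. Take them so close to $t_0$ that the closed sector between $\rho_{s_{-3}}$ and $\rho_{s_3}$ contains $\pi(\bar r)$ for no $\vartheta'_r$ occurring in $h$. Let $E$ consist of the pairs $(s,\nu)$ for which $q=p+\hat\nu$ satisfies one of the following:
\begin{itemize}
\item $s=s_{\pm3}$, and $q$ is an exponent of $\iota'_sh$ that leads from $s_{\pm3}$ to $s_{\pm2}$;
\item $s=s_{\pm1}$, and $q$ is an exponent of $\iota'_s\vartheta'_p$ that leads from $s_{\pm1}$ to $s_{\pm2}$.
\end{itemize}
Let $C$ bound the corresponding coefficients. Then $E$ is finite and (i) holds.

\emph{Step 3: positivity.} Let $F$ be as in (ii), and put $f=F-\vartheta_p$. The series $\iota'_vF$ are limits of non-negative series, so $F$ is a non-negative combination of the $\vartheta'_r$. Let $T$ be the part of $S$ lying over the open sector between $\rho_{s_{-2}}$ and $\rho_{s_2}$. It contains $\bar p$. Walls are dense in $T$ by (F5), so the generic points of the cluster complex lie outside $\overline T$. We apply Lemma \ref{max} to $U=\RR^n\setminus\overline T$. It suffices to show that $f[v;q]\geq0$ when $v$ is just outside a generic point of a facet of $T$ and $-\bar q$ points out of $T$.

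Consider the facet over $\rho_{s_2}$, where $\iota_v=\iota'_v$ by Lemma \ref{seed}. Apply Lemma \ref{max} to $\DD'$, to $f$, and to the sector between $\rho_{s_1}$ and $\rho_{s_3}$. Since tails turn in a constant direction, a tail which ends on $\rho_{s_2}$ heading out of $T$ starts on $\rho_{s_1}$. Its first exponent leads from $s_1$ to $s_2$, so it has a non-negative coefficient in $\iota'_{s_1}f$ by the choice of $E$. This gives $f[v;q]\geq0$. The facet over $\rho_{s_{-2}}$ is handled in the same way.

The other facets lie in the hyperplanes $e_j^\perp$ with $j\geq3$. Apply Lemma \ref{max} to $\DD'$, to $F-h$, and to the sector between $\rho_{s_{-3}}$ and $\rho_{s_3}$. By the choice of $E$, it gives $\iota'_vF\geq\iota'_vh$ for generic $v\in T$. By \eqref{h} and Lemma \ref{seed},
\[
\iota_vf\geq(\hy_j+\hy_j^{-1}-1)\phi\qquad\text{for generic $v\in T$.}
\]
The only wall contained in $e_j^\perp$ is the initial one. Leaving $T$ through it multiplies the part of $\iota_vf$ of degree $k$ in $x_j$ by $(1+\hy_j)^k$. The exponents heading out of $T$ are those with $k\geq1$, and $\hy_j$ has degree $0$ in $x_j$. So these exponents have non-negative coefficients after the crossing, because
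\begin{equation}\label{cubes}
(1+\hy_j)(\hy_j+\hy_j^{-1}-1)=\hy_j^2+\hy_j^{-1}.
\end{equation}
This proves (ii).
\end{proof}

In rank $2$, no single theta function other than $\vartheta_p$ can play the role of $F$, since greedy elements are atomic. A third index changes this. Bending at $e_3^\perp$ can reverse the direction in which the projection of a broken line turns.

\begin{proof}[Proof of Theorem \ref{1} for mutation-infinite $B$]
Here $n\geq3$. For $t$ near $t_0$, let $a(t)$ be the positive multiple of $(t,1)$ with $(Ba(t))_3=2$, which exists by \eqref{exit}. The vectors $-\pi(Ba(t))\in\rho_t$ and $-\pi(B(a(t)+e_3))$ are linearly independent. Choose $a^*\in\NN^2$, with $t^*=a^*_1/a^*_2\in(t_-,t_+)$, so that for $t=t_0$ the ray $\rho_{t^*}$ lies in the interior of the cone they span. Choose $\epsilon$ so that this remains true, and $t\in(t_-,c/2)$, whenever $|t-t_0|<\epsilon$. Take $E$, $C$ and $p$ from Proposition \ref{crit}, and put
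\[
m=p-L\hat a^*-K\hat e_3-\sum_{j>3}\hat e_j ,
\]
where $K$ is large and sufficiently divisible, and $L\gg K$. We show that $F=\vartheta_m$ satisfies the hypothesis of Proposition \ref{crit}(ii).

Let $(s,\nu)\in E$ and $q=p+\hat\nu$. Choose a generic $v\in S$ over $\rho_s$, with $v_3$ much larger than $v_j$ for $j>3$. Since $\iota_v=\iota'_v$, it is enough to find one broken line with initial exponent $m$ that ends at $v$ with exponent $q$ and coefficient at least $C$. We construct it backwards from $v$, so that we always move in the direction of the exponent.

As $\pi(\bar q)\neq0$ and $s$ is irrational, there is a point $v^1\in S$ on the ray $v+\RR_{>0}\bar q$, close to $v$, at which the ray crosses $\pi^{-1}(\rho_t)$ for a rational $t$ with $|t-t_0|<\epsilon$. Put $a=a(t)$. These choices do not depend on $K$ or $L$. By (F5) we may bend at $v^1$ to the exponent $q-K\hat a$.

For large $K$ we now stay close to the ray $v^1-\RR_{\geq0}Ba$. This ray lies over $\rho_t$. By \eqref{exit} and the choice of $v$, it crosses all the initial walls $e_j^\perp$ with $j\geq3$, and it crosses $e_3^\perp$ last. At $e_j^\perp$ with $j>3$ we subtract $(\nu_j+1)\hat e_j$. This is allowed because $0\leq\nu_j+1\leq2$, while the $j$th entry of the exponent has size comparable to $K$. At $e_3^\perp$ we subtract $(K+\nu_3)\hat e_3$. This bend contributes the factor $\binom{2K+O(1)}{K+\nu_3}$, which exceeds $C$.

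We are now over a point close to $\rho_t$, moving in a direction close to $-B(a+e_3)$. So we cross $\pi^{-1}(\rho_{t'})$ transversally for all $t'$ near $t^*$. For $L\gg K$, (F5) allows a last bend which subtracts $\hat a'$, where $a'=La^*-Ka+(\nu_1,\nu_2)$. The exponent is then $m$, and we continue straight to infinity.

Since $E$ is finite, one choice of $K$ and $L$ serves for all its elements. So $\vartheta_m-\vartheta_p$ is universally positive, and $\vartheta_m$ is not atomic. By (F4), this conclusion does not depend on the initial seed.
\end{proof}

We now drop the standing assumption and let $B$ be half-dense. The cluster algebra then has a grading in which the $y_i$ and $\hy_i$ have degree $0$ and every cluster variable has degree $1$ or $2$. For surfaces and orbifolds it counts the ends of an arc at the puncture, and for $X_7$ it is given by the linear forms in \cite[Proposition 7.4]{Yur}. So there is a primitive $\kappa\in\ZZ^n_{>0}$ with $B\kappa=0$ such that the closure of the cluster complex is $\{\langle\kappa,\cdot\rangle\geq0\}$. We call $\langle\kappa,v\rangle$ the {\bf level} of $v$, and the level of $q\in M$ is that of $\bar q$. The $g$-vectors have bounded levels. By (F1), no wall is contained in $\kappa^\perp$.

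The substitution $v\mapsto-v$, $x_i\mapsto x_i^{-1}$ identifies the walls and broken lines for $B$ with those for $-B$, which is also half-dense. The cluster chambers of $-B$ thus give {\bf negative chambers} for $B$. They are dense in the other half-space, and they satisfy the analogue of (F4).

The next lemma is known for surfaces \cite{MQ}. For orbifolds we borrow from that paper the idea of comparing with a covering surface, at the cost of one wall along $\kappa^\perp$.

\begin{lem}\label{poly}
If $B$ is half-dense, then $\iota_+\vartheta_m$ and $\iota_-\vartheta_m$ are Laurent polynomials for all $m$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $\iota_+$. By (F4), it suffices to find one $m$ of negative level for which $\iota_+\vartheta_m$ is a Laurent polynomial, and we may use any initial seed.

\emph{Type $X_7$.} Take the seed in which $J=\{1,\dots,6\}$ consists of three disjoint Kronecker pairs ($b=c=2$) and $Be_7$ restricts to $(1,-1)$ on each pair. Let $\delta_i=e_{2i-1}+e_{2i}$. For a Kronecker pair, the theta functions indexed by $\NN(1,-1)$ are Chebyshev polynomials in the one indexed by $(1,-1)$, and so they span a subalgebra \cite{SZ,CGM,MQ}. As the base point tends to the ray through $(1,-1)$, the $k$th of them tends to $x^{(k,-k)}(1+\hy^{k\delta_i})$ for $k\geq1$. Hence, as each pair of coordinates of $v$ tends to this ray,
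\begin{equation}\label{power}
\iota'_v\vartheta'_{k\hat e_7}\longrightarrow\sum_{I\subset\{1,2,3\}}\hy^{k\alpha_I},\qquad\text{where }\alpha_I=e_7+\sum_{i\in I}\delta_i .
\end{equation}
By Lemma \ref{walls}, $h_a$ vanishes unless $Ba$ restricts to an element of $\NN(1,-1)$ on each pair. For such $a$ we can compute $h_a$ by (F3) at a point $v$ which is close both to $Ba$ and to the limit in \eqref{power}. By Lemma \ref{walls} again, the walls of degree at most $a$ met by $v+\RR u$ have degrees in the span of the $\alpha_I$. Since $\langle\alpha_I,B\alpha_{I'}\rangle=0$, their wall-crossings commute. So only walls of degree proportional to $a$ contribute to $h_a$. These are met close to $Ba$, so they are initial by (F1). Therefore $H_v=\sum_k(-1)^kk^{-2}\iota'_v\vartheta'_{k\hat e_7}$.

Let $m=(-e_7,0)$. At the lower end of the line $v+\RR u$, the expansion of $\vartheta_m$ is $x_7^{-1}$. So $\iota'_v\vartheta_m=\exp(H_v)x_7^{-1}$, which in the limit \eqref{power} is $x_7^{-1}\prod_I(1+\hy^{\alpha_I})$. By Newton's identities, $\iota_+(x_7\vartheta_m)$ is a polynomial in the Laurent polynomials $\iota_+\vartheta'_{k\hat e_7}$ with $k\leq8$.

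\emph{Surfaces and orbifolds.} We use an unfolding $\widetilde B$ of $B$ of the kind constructed in \cite{FST}. For a surface, take an unbranched double cover. It has two punctures, so its cluster complex is dense, and its theta functions are Laurent polynomials by (F4). For an orbifold, replace the orbifold points of one weight by punctures, and their pending arcs by conjugate pairs. If there are points of the other weight, take a double cover branched over them, and also over the original puncture if their number is odd. With only one puncture there are no self-folded triangles and no punctures of valence two, so flips lift to products of commuting flips. The result is a closed surface. By treating surfaces first, we may assume in all cases that the theta functions of $\widetilde B$ are Laurent polynomials.

The indices of $B$ are the orbits of a finite group $\Gamma$ of symmetries of $\widetilde B$. Let $\sigma$ identify the variables in each orbit, and use it to identify $\RR^n$ with the space of $\Gamma$-invariant vectors. Since mutations lift, each cluster chamber of $B$ lies in a $\Gamma$-invariant cluster chamber of $\widetilde B$, and $\sigma$ intertwines the transition maps between these. The same holds for negative chambers. Let $r$ be the exponent of the inverse of the product of the initial cluster variables of $\widetilde B$.

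Work modulo a fixed power of the ideal $(y)$. Choose a generic $Q\in\kappa^\perp$. Close to it, choose $Q_+$ in a cluster chamber and $Q_-$ in a negative chamber. For $B$ we have $\iota_{Q_+}=\iota_{Q_-}$. For $\widetilde B$, the transition $\mathfrak p$ from $Q_-$ to $Q_+$ involves only degrees $a$ with $\langle a,Q\rangle=0$, that is, with $\sigma(a)\in\NN\kappa$. It is $\Gamma$-equivariant, so it descends to an automorphism $z^q\mapsto z^qf_q(\hy^\kappa)$ with $f_q(0)=1$. If $q$ has level $0$, then a multiple of $q$ has an invariant lift orthogonal to all these $a$, so $f_q=1$. It follows that
\[
\sigma(\iota_+\widetilde\vartheta_r)=f_{\sigma r}(\hy^\kappa)\,\iota_+\vartheta_{\sigma r}.
\]
The terms $z^{r+\hat a}$ of $\iota_{Q_-}\widetilde\vartheta_r$ with $a\neq0$ satisfy $\langle a,Q_-\rangle>0$, as one sees by following a segment from the negative orthant to $Q_-$. Since $Q_-$ is close to $Q$ and has negative level, they satisfy $\langle a,Q\rangle>0$. Hence $\mathfrak p(z^r)$ is the part of $\iota_{Q_+}\widetilde\vartheta_r$ with $\langle a,Q\rangle=0$, and so $f_{\sigma r}\geq1$. Thus $\iota_+\vartheta_{\sigma r}\leq\sigma(\iota_+\widetilde\vartheta_r)$ to every order, and the right side is a Laurent polynomial.
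\end{proof}

\begin{proof}[Proof of Theorem \ref{1} for mutation-finite $B$]
The dense case follows from (F3), and the remaining case of rank $2$ is \eqref{star}. So let $B$ be half-dense, and suppose that $g$ and $\vartheta_m-g$ are both universally positive. Each coefficient depends on finitely many walls, so
\begin{equation}\label{between}
0\leq\iota_Qg\leq\iota_Q\vartheta_m
\end{equation}
for generic $Q$ of positive level, and also for generic $Q\in\kappa^\perp$. In particular $\iota_+g\in z^m\ZZ[[\hy]]$, so all $\vartheta_q$ occurring in $g$ have the same level as $m$. If this level is non-negative, (F3) shows that $g$ and $\vartheta_m-g$ both have non-negative theta coefficients, which is absurd. So assume that it is negative. By Lemma \ref{poly} we have $g\in\UU$, and we are free to change the initial seed.

We first choose the seed so that $P=z^{-m}\iota_-\vartheta_m$ does not involve $\hy_j$, for some $j$. Approximate $\bar m$ by rational points $w$ of negative chambers, and write $w=\sum\lambda_ig_i$ in terms of the primitive generators of the chamber. The $g_i$ have bounded levels, so some $\lambda_i$ is bounded away from $0$. Each chamber lies in an orthant, so the corresponding $g_i$ is bounded. After passing to a subsequence and mutating, we may assume that all these chambers contain $-e_j$. To any given order, such a chamber is joined to the negative orthant by a path near $-e_j$ that crosses only walls with $a_j=0$. So $z^{-r}\iota_-\vartheta_r$ does not involve $\hy_j$ when $\bar r$ lies in one of these chambers.

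Suppose that $P$ does involve $\hy_j$, and take a broken line which shows this. Its bends add vectors $\mu_i\hat a_i$ at walls with functions $(1+\hy^{a_i})^{k_i}$. The only bounds on their sizes are $0<\mu_i\leq k_i|\lambda(\bar q)|$, where $q$ is the incoming exponent and $\lambda$ is as in (F1). Replace $\bar m$ by a nearby $w$, and successively choose nearby rational $\mu_i$ that satisfy these bounds. Tracing back from the same generic endpoint, we meet the same walls. Clearing denominators gives a broken line for some $r$ with $\bar r\in\NN w$ that contributes a term involving $\hy_j$. This is a contradiction.

Now take $J=\{1,\dots,n\}\setminus\{j\}$. Write $g=\sum_a c_a\vartheta_{m+\hat a}$, and put $g_0=\sum_{a_j=0}c_a\vartheta'_{m+\hat a}$. For any $v$, the point $v+te_j$ has positive level for large $t$. Setting $\hy_j=0$ in \eqref{between} therefore gives $0\leq\iota'_vg_0\leq\iota'_v\vartheta'_m$ for all generic $v$. By (F3) for $\DD'$, either $g_0=0$ or $g_0=\vartheta'_m$. After exchanging the two summands if necessary, we may assume that $g_0=0$. Then $G=z^{-m}\iota_-g$ is a nonzero power series in $\hy$ divisible by $\hy_j$.

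By Lemma \ref{poly}, $\iota_-\iota_+^{-1}$ sends each $x_i$ to a Laurent polynomial with positive coefficients. So $G$ and $P-G$ are subtraction-free rational functions of $\hy$. Hence $G$ is regular on $\RR^n_{>0}$, and $0\leq G\leq P$ there. In particular, $G$ stays bounded when $\hy_j\to\infty$ and the other variables are fixed.

Let $Q\in\kappa^\perp$ be generic. A segment from $Q$ to the negative orthant crosses only walls with $\langle a,Q\rangle>0$. So the transition between $\iota_-$ and $\iota_Q$, in either direction, changes a monomial $z^m\hy^a$ only by adding terms with larger $\langle a,Q\rangle$. Since $P$ is a polynomial, \eqref{between} shows that $\langle a,Q\rangle$ is bounded below on the exponents of $G$. Applying this to finitely many $Q$ that positively span $\kappa^\perp$, we find that these exponents lie in finitely many classes modulo $\ZZ\kappa$. Write $G=\sum_iG_i$ accordingly.

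Each $G_i$ is a linear combination of rescalings $G(\xi\hy)$, with $\xi\in\RR^n_{>0}$ and $\xi^\kappa=1$. So it too is rational, regular on $\RR^n_{>0}$, and bounded as $\hy_j\to\infty$. The $G_i$ whose class minimizes $\langle a,Q\rangle$ appears unchanged in $z^{-m}\iota_Qg$, so its coefficients are non-negative. It is a monomial times a power series in $\hy^\kappa$. By Pringsheim's theorem, a rational power series with non-negative coefficients and no positive pole is a polynomial. So this $G_i$ is a nonzero polynomial with non-negative coefficients, and it is divisible by $\hy_j$. It is therefore unbounded as $\hy_j\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2}]
As noted above, (a) implies (b) and (c), and clearly (c) implies (d). Suppose that (a) fails. We claim that there is a finite sum $F$ of theta functions, not involving some $\vartheta_p$, such that $F-\vartheta_p$ is universally positive, and such that $\vartheta_p$ and all summands of $F$ are atomic elements of $\UU$.

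If $B$ is mutation-infinite or $n=2$, apply Proposition \ref{crit} to $F=C\sum_{(s,\nu)\in E}\vartheta_{r(s,\nu)}$. Here $r(s,\nu)=p+\hat\nu$ if $\nu\neq0$. If $\nu=0$, we take $r(s,0)=p-\hat a$, where $a$ is the degree of a wall strictly between $\rho_s$ and $\rho_{t_0}$, so that a single bend at this wall produces $z^p$ on $\rho_s$. When the $\bar p_j$ with $j\geq3$ are large, the claim follows from \eqref{star}.

Otherwise $B$ is half-dense. Take $\bar p$ deep in the negative orthant, and put $F=\sum_i(\vartheta_{p+\hat e_i}+\vartheta_{p-\hat e_i})$. Then
\[
\iota_-(F-\vartheta_p)=z^p\Big(\sum_i(\hy_i+\hy_i^{-1})-1\Big).
\]
By \eqref{cubes}, the exponents heading out of the negative orthant have non-negative coefficients just outside each facet. Lemma \ref{max}, applied to the complement of the closed negative orthant, shows that $F-\vartheta_p$ is universally positive. The rest of the claim follows from Theorem \ref{1} and Lemma \ref{poly}.

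Being a universally positive Laurent polynomial, $F-\vartheta_p$ is a finite sum of atomic elements of $\UU$, and these are also atomic in $A$. They are not all theta functions, because $\vartheta_p$ has coefficient $-1$ in their sum. So (b) fails. Adding $\vartheta_p$ gives a second decomposition of $F$ into atomic elements, so (d) fails as well.
\end{proof}

For skew-symmetric $B$, the quantum theta functions are universally positive by \cite{DM}. A decomposition of one of them would specialize to a decomposition of its classical limit, so Theorem \ref{1} shows that they are atomic in finite mutation type. We have not determined whether the decompositions found above in infinite mutation type can be quantized.

\end{document}
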